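# Scaling laws for distributed reception with any number of relays and interferers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source reaches a destination through relays that hear unknown Gaussian interference and have finite-capacity links. Sanderovich, Peleg and Shamai found the high-power scaling of the capacity for two relays and one interferer. We find it for any number of relays and interferers, with arbitrary power and link exponents, for almost all channel gains. The link capacity required can exceed the cut-set prediction by an unbounded factor. We show that "almost all" cannot be removed: with three relays, rational gains give a strictly smaller pre-log. For two relays, we determine the capacity within $\log_2 3<1.59$ bits for all gains, powers, link capacities and nonsingular noise covariances.

## 1. Model and previous results

Relay $k\in\{1,\dots,K\}$ observes

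$$Y_k=h_kX+\sum_{l=1}^L g_{kl}J_l+Z_k. \tag{1}$$

The input $X$ has average power at most $P>1$. The noises $Z_k\sim N(0,1)$ and the interferers $J_l\sim N(0,P^{\beta_l})$ are independent and memoryless, with $\beta_1\ge\dots\ge\beta_L\ge0$. The real gains $h=(h_k)$ and $G=(g_{kl})$ are fixed and known to all.

After $n$ channel uses, relay $k$ sends an arbitrary function $V_k$ of its observations, of at most $nC_k$ bits. The destination decodes from $V=(V_1,\dots,V_K)$ alone. Write $\mathsf C$ for the capacity. Logarithms are to base 2. For scaling laws we put $C_k=c_k\cdot\frac12\log P$ and study the *pre-log*, the limit of $\mathsf C/(\frac12\log P)$.

Sanderovich, Peleg and Shamai [1] treat $K=2$, $L=1$. When both relays hear both signals (their Case C), they obtain the pre-log

$$\min\{1,\ c_1+c_2,\ c_1+a,\ c_2+a,\ \tfrac12(c_1+c_2+a)\},\qquad a=(1-\beta_1)^+. \tag{2}$$

The last term is not a cut-set bound. For their Cases A, B and C they also give gaps of 1, 1.29 and 2.816 bits between upper and lower bounds. These gaps are computed at particular link capacities.

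The closest later results are the following.

- With independent relay noises, the cut-set bound is achievable within a constant [2]. Sharper two-relay converses for independent noises appear in [3, 4].
- With correlated noises, one relay and a direct link, Zhou and Yu [5] obtain a gap of $\frac12\log3$.
- For two relays with correlated noises and no direct link, Guo, Draper and Yu [6] improve earlier compress-forward and decode-forward rates by scalar modulo quantization. For perfectly correlated noises they meet the cut-set bound in certain regimes.

To my knowledge, the pre-log of (1) was not known for $K\ge3$, and no uniform constant gap was known for two relays with arbitrary noise covariance.

## 2. New results

Put $b_0=1$, $b_t=\min(\beta_t,1)$ for $1\le t\le L$, and $b_t=0$ for $t>L$. Let $\tau=\min(L,K-1)$. For $x\in\mathbb R_+^K$, let $\sigma_t(x)$ be the sum of the $K-t$ smallest entries of $x$.

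Define $d^*$ as the maximum of $r_0+\dots+r_\tau$ over numbers $r_t\ge0$ and vectors $x_t\in\mathbb R_+^K$ satisfying

$$\sum_{t=0}^{\tau}x_t\le (c_1,\dots,c_K),\qquad r_t\le\sigma_t(x_t),\qquad r_0+\dots+r_t\le1-b_{t+1}\quad(0\le t\le\tau). \tag{3}$$

This is a linear program. The vector $x_t$ is the link capacity spent on data from which the $t$ strongest interferers are cancelled.

Call $G$ *regular* if, for each $t\le\min(K,L)$, all $t\times t$ minors of its first $t$ columns are nonzero.

**Theorem 1 (general scaling law).**

(a) For every regular $G$ and every $h$, we have $\mathsf C\le d^*\cdot\frac12\log P+O(1)$. The constant depends only on $(h,G)$.

(b) For Lebesgue-almost every $(h,G)$, simultaneously for all $(\beta_l)$ and $(c_k)$,
$$\lim_{P\to\infty}\frac{\mathsf C}{\frac12\log P}=d^*.$$
This pre-log is achieved by relays that quantize symbol by symbol.

**Corollary 2 (closed forms).**

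(a) Suppose all $c_k$ equal $c$, and let $N(u)=\#\{l:\beta_l>1-u\}$. For $0\le d\le1-b_K$,
$$d^*\ge d\iff c\ge\int_0^d\frac{du}{K-N(u)}.$$

(b) Suppose $L<K$, all $\beta_l$ equal $\beta$, and $c_1\ge\dots\ge c_K$. With $a=(1-\beta)^+$,
$$d^*=\min\Big\{1,\ \sum_kc_k-L\max_{L\le j\le K}\frac{(c_1+\dots+c_j-a)^+}{j}\Big\}.$$

For $K=2$, $L=1$, part (b) is (2).

To compare with the cut-set bound, take generic gains, equal links, $L=K-1$ and $\beta_l=1-l/K$. Any $s$ cooperating relays can null the $s-1$ strongest interferers and obtain pre-log $s/K$. The cut-set bound therefore allows pre-log 1 at $c=1/K$. By part (a), the true requirement is
$$c\ge\frac1K\Big(1+\frac12+\dots+\frac1K\Big),$$
which is larger by a factor exceeding $\ln K$.

**Theorem 3 (loss at rational gains).** Let $K=3$, $L=1$, $b=b_1>0$, and $c_k=(1-b)/3+b/2$ for all $k$, so that $d^*=1$. Suppose that all $g_{k1}\neq0$, the ratios $a_k=h_k/g_{k1}$ are distinct, and $(a_3-a_1)/(a_2-a_1)$ is rational. Then
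$$\limsup_{P\to\infty}\frac{\mathsf C}{\frac12\log P}\le1-\frac b{7\Gamma+3},$$
where $1\le\Gamma<\infty$ depends only on that rational number. If the $a_k$ form an arithmetic progression, one can take $\Gamma=11$.

Together with Theorem 1, this shows that the pre-log is discontinuous on a dense set of gains.

For the last result, consider $Y_k=h_kX+N_k$, $k=1,2$, where $(N_1,N_2)$ is Gaussian with any nonsingular covariance $\Sigma$. This includes all three cases of [1]. For any $P>0$ put
$$s_k=\frac{Ph_k^2}{\Sigma_{kk}}\ \ (k=1,2),\qquad s_0=Ph^{\mathsf T}\Sigma^{-1}h,$$
$$I_k=\tfrac12\log(1+s_k)\ \ (k=0,1,2),\qquad M=\tfrac12\log\big(2(1+s_1+s_2)\big).$$

**Theorem 4 (uniform gap for two relays).** For all $C_1,C_2\ge0$,
$$\overline C-\log3\le\mathsf C\le\overline C,$$
where
$$\overline C=\min\{I_0,\ C_1+C_2,\ C_1+I_2,\ C_2+I_1,\ \tfrac12(C_1+C_2+M)\}.$$

In Case C of [1], this replaces a gap of 2.816 bits at special link capacities by 1.585 bits everywhere.

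## 3. Proof of Theorem 1(a)

For fixed $(x_t)$, the maximum in (3) equals

$$\min_{0\le s\le\tau+1}\Big\{1-b_s+\sum_{t=s}^\tau\sigma_t(x_t)\Big\}. \tag{4}$$

Each term is clearly an upper bound. The minimum is attained by $r_t=R_{t+1}-R_t$, where $R_0=0$ and $R_{t+1}=\min\{R_t+\sigma_t(x_t),\,1-b_{t+1}\}$.

Fix a code of length $n$. Signals now denote $n$-vectors, and $\ell=\frac n2\log P$. We write $\lesssim$ and $\gtrsim$ for inequalities up to an additive $O(n)$ whose constant depends only on the gains. By Fano's inequality it suffices to bound $I(X;V)$.

The converse in [1] conditions on a coarse version of $X$. We condition on coarse versions of both $X$ and the interferers, at a chain of resolutions. For $1\le t\le\tau+1$, let $T_t$ be $(X,J_1,\dots,J_L)$ with independent $N(0,P^{b_t})$ noise added to every coordinate. Couple these so that $T_t$ is obtained from $T_{t+1}$ by adding further independent noise. Let $T_0$ be constant. Then

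$$I(X;T_s)\lesssim(1-b_s)\ell. \tag{5}$$

**Lemma 5.** Let $1\le t\le\tau+1$, and let $S$ be a set of relays. If $|S|=t\le L$, or if $b_t=0$, then
$$H(V_S|X,T_t)\gtrsim\sum_{k\in S}H(V_k|T_t).$$

*Proof.* The difference $\sum_{k\in S}H(V_k|T_t)-H(V_S|X,T_t)$ is the expected relative entropy of $P_{V_S|X,T_t}$ with respect to $\prod_{k\in S}P_{V_k|T_t}$. By data processing it is at most
$$\sum_{k\in S}h(Y_k|T_t)-h(Y_S|X,T_t),$$
where $h(\cdot)$ denotes differential entropy.

Subtracting from $Y_k$ the matching linear combination of the components of $T_t$ leaves noise of variance $O(P^{b_t})$. Hence $h(Y_k|T_t)\lesssim b_t\ell$.

Given $(X,T_t)$, the vector $Y_S$ is Gaussian with per-symbol covariance
$$\mathrm{Id}+\sum_l v_l\,g_{S,l}\,g_{S,l}^{\mathsf T},\qquad v_l=(P^{-\beta_l}+P^{-b_t})^{-1}.$$
For $l\le t$ we have $v_l\ge P^{b_t}/2$. If $|S|=t\le L$, regularity shows that all eigenvalues are at least a constant times $P^{b_t}$. If $b_t=0$, the identity term gives the same conclusion. Thus $h(Y_S|X,T_t)\gtrsim|S|b_t\ell$. ∎

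Define
$$x_{t,k}=\frac{H(V_k|T_t)-H(V_k|T_{t+1})}{\ell}\qquad(0\le t\le\tau).$$
These numbers are nonnegative, and $\sum_tx_{t,k}\le c_k$.

Let $E_t=H(V|X,T_t)$. For $t\le\tau$, let $S$ index the $t$ largest entries of $x_t$. Then
$$\begin{aligned}
E_t-E_{t+1}&=I(V;T_{t+1}|X,T_t)\\
&\ge H(V_S|X,T_t)-H(V_S|X,T_{t+1})\ \gtrsim\ \ell\sum_{k\in S}x_{t,k}.
\end{aligned}$$
The last step uses Lemma 5 on the first entropy, and $H(V_S|X,T_{t+1})\le\sum_{k\in S}H(V_k|T_{t+1})$ on the second. For $t=0$ it is trivial.

Lemma 5 also applies at $t=\tau+1$ to the set of all relays, since either $\tau+1=K\le L$ or $b_{\tau+1}=0$. So $E_{\tau+1}\gtrsim\sum_kH(V_k|T_{\tau+1})$. Telescoping gives, for every $s$,
$$I(X;V|T_s)\le\sum_kH(V_k|T_s)-E_s\lesssim\ell\sum_{t=s}^\tau\sigma_t(x_t).$$

Now $I(X;V)\le I(X;T_s)+I(X;V|T_s)$. Using (5), minimizing over $s$ and applying (4), we get $I(X;V)\lesssim d^*\ell$. ∎

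## 4. Proof of Theorem 1(b)

We combine modulo quantization [1, 6] with the monomial constructions of interference alignment [7, 8]. Each relay reports many multiples of its observation modulo 1, each at low precision.

Let $\|y\|$ denote the distance from $y$ to the nearest integer. We use the following theorem of Kleinbock and Margulis, in its simultaneous-approximation form.

**Theorem KM [9].** Let $f_1,\dots,f_D$ be real polynomials in several variables such that $1,f_1,\dots,f_D$ are linearly independent over $\mathbb R$. For almost every point $y$ and every $\eta>0$, there is $\kappa>0$ with
$$\max_j\|\xi f_j(y)\|\ge\kappa|\xi|^{-(1+\eta)/D}\qquad\text{for all nonzero integers }\xi.$$

### Step 1: decomposition into blocks

Take an optimal solution of (3). Scaling the $x_t$ down, assume $r_t=\sigma_t(x_t)$. Write $x_t=\sum_jw_j\mathbf 1_{S_j}$ with $w_j\ge0$, where $S_j$ indexes the $j$ largest entries. Then $\sigma_t(x_t)=\sum_j(j-t)^+w_j$.

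Discard the terms that contribute zero. List the others, in nondecreasing order of $t$, as *blocks* $(S_i,t_i,w_i)$, $1\le i\le i_0$. Put
$$u_i=|S_i|-t_i\ge1,\qquad \rho_i=u_iw_i>0,\qquad z_i=1-\rho_1-\dots-\rho_i.$$
Then
$$\sum_i\rho_i=d^*,\qquad \sum_{i:\,k\in S_i}w_i\le c_k,\qquad b_{t_i+1}\le z_i<1. \tag{6}$$
In particular $z_i\ge0$, and $\beta_l\le z_i$ for all $l>t_i$.

### Step 2: the multipliers

Assume $G$ is regular. Consider any pair $(S,t)$ with $t\le\tau$ and $u=|S|-t\ge1$. Split $S=B\cup F$, where $B$ consists of the first $t$ elements.

For $k\in F$ there are unique numbers $\alpha_{kj}$ with $g_{kl}=\sum_{j\in B}\alpha_{kj}g_{jl}$ for all $l\le t$. Put $e_k=h_k-\sum_{j\in B}\alpha_{kj}h_j$. Then
$$Y_k-\sum_{j\in B}\alpha_{kj}Y_j=e_kX+N_k, \tag{7}$$
where $N_k$ is a fixed linear combination of the thermal noises and the $J_l$ with $l>t$.

Introduce one more real parameter $\omega$. Let $\Theta_m$ be the set of monomials in the $\nu=tu+1$ variables $\omega,(\alpha_{kj})$ with all exponents in $\{0,\dots,m-1\}$. Note that $\alpha_{kj}\Theta_m\subset\Theta_{m+1}$.

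The $D=um^\nu$ products $\theta e_k$, for $\theta\in\Theta_m$ and $k\in F$, are distinct nonconstant monomials in $(\omega,\alpha,e)$. By Theorem KM, for almost every $(\omega,\alpha,e)$ and every $\eta>0$ there is $\kappa>0$ with
$$\max_{\theta\in\Theta_m,\ k\in F}\|\xi\theta e_k\|\ge\kappa|\xi|^{-(1+\eta)/D}\qquad(\xi\in\mathbb Z\setminus\{0\}). \tag{8}$$

With the gains of the relays in $B$ fixed, the map $(h_k,g_{k1},\dots,g_{kt})_{k\in F}\mapsto(\alpha,e)$ is linear and invertible. There are countably many triples $(S,t,m)$. By Fubini's theorem, for almost every $(h,G)$ there is an $\omega$ for which (8) holds for all of them. Fix such $h,G,\omega$. This choice does not involve $(\beta_l)$ or $(c_k)$.

### Step 3: a scheme for one channel use

Let $\Pi=\sqrt P$, and fix $0<\varepsilon<\frac12\min_i\rho_i$. The source sends
$$X=\sum_i\Delta_i\xi_i,\qquad \Delta_i=\Pi^{z_i+\varepsilon},\qquad \xi_i\in\{0,\dots,Q_i-1\},\qquad Q_i=\lfloor\Pi^{\rho_i-2\varepsilon}\rfloor.$$
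Since $\Delta_iQ_i\le\Pi^{z_{i-1}-\varepsilon}$, with $z_0=1$, we have $|X|\le\sqrt P$ for large $P$.

For block $i$, use the notation of Step 2 with $(S,t)=(S_i,t_i)$. Choose $m$, independently of $P$, so large that
$$\frac{\rho_i-\varepsilon}{D}\le\frac\varepsilon2,\qquad (1+1/m)^\nu(\rho_i-\varepsilon)<\rho_i.$$
Let $q=\lceil\Pi^{(\rho_i-\varepsilon)/D}\rceil$.

For every $\theta\in\Theta_{m+1}$, each relay $k\in S_i$ reports $\theta Y_k/\Delta_i\bmod1$, rounded to one of $q$ equally spaced points. This takes
$$(m+1)^\nu\log q=(1+1/m)^\nu\,\frac{\rho_i-\varepsilon}{u_i}\log\Pi+O(1)\le w_i\log\Pi$$
bits for large $P$. By (6), all link constraints hold.

The destination decodes $\xi_1,\xi_2,\dots$ in order. Suppose the symbols before $\xi_i$ are known. For $\theta\in\Theta_m$ and $k\in F$, it takes relay $k$'s report for $\theta$ and subtracts, for each $j\in B$, relay $j$'s report for $\theta\alpha_{kj}$. It then removes the contribution of the known symbols. By (7), the result modulo 1 is
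$$\theta e_k\xi_i+\frac\theta{\Delta_i}\Big(e_k\sum_{i'>i}\Delta_{i'}\xi_{i'}+N_k\Big)+O(1/q). \tag{9}$$

The sum over $i'>i$ is $O(\Pi^{z_i-\varepsilon})$. The standard deviation of $N_k$ is $O(\Pi^{z_i})$, so with probability tending to 1 all $|N_k|\le\Pi^{z_i+\varepsilon/2}$. On this event the middle term of (9) is $O(\Pi^{-\varepsilon/2})=O(1/q)$. The destination therefore knows the point $(\theta e_k\xi_i)_{\theta,k}$ of $(\mathbb R/\mathbb Z)^D$ to within $O(1/q)$.

Choose $\eta>0$ with $(1+\eta)(\rho_i-2\varepsilon)<\rho_i-\varepsilon$. By (8), the points belonging to distinct values of $\xi_i$ are at distance at least $\kappa Q_i^{-(1+\eta)/D}$. The ratio of this distance to $1/q$ tends to infinity. So for large $P$, nearest-point decoding recovers $\xi_i$.

We have built a discrete memoryless channel with input $(\xi_i)$ and error probability $o(1)$. By Fano's inequality, its capacity is at least $(1-o(1))\sum_i\log Q_i-1$. Coding over it achieves pre-log $d^*-2i_0\varepsilon$. Let $\varepsilon\to0$ and use part (a). ∎

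## 5. Proof of Corollary 2

(a) Each $\sigma_t$ is concave and symmetric. Averaging over permutations of the relays, we may take every $x_t$ to be a constant vector. The first two constraints in (3) then reduce to $\sum_tr_t/(K-t)\le c$.

The cost $1/(K-t)$ increases with $t$. So the cheapest way to reach a total of $d$ is to fill $r_0,r_1,\dots$ in order, each up to $b_t-b_{t+1}$. Since $N(u)=t$ for $1-b_t<u<1-b_{t+1}$, the total cost is the stated integral.

(b) Write $|\cdot|$ for the sum of entries, $c=(c_k)$ and $y=x_L$. Expression (4) is at most
$$\min\{1,\ a+\sigma_L(y),\ |c-y|+\sigma_L(y)\},$$
with equality when $x_0=c-y$. If $|c-y|>a$, we can increase $y$ until $|c-y|=a$ without loss. Hence $d^*=\min\{1,|c|-\mu\}$, where $\mu$ is the least possible sum of the $L$ largest entries of $y$, subject to $0\le y\le c$ and $|c-y|\le a$.

Let $\lambda=\max_{j\ge L}(c_1+\dots+c_j-a)^+/j$. For $j\ge L$, the $L$ largest entries of $y$ sum to at least $\frac Lj(y_1+\dots+y_j)$. So $\mu\ge L\lambda$. For the reverse inequality there are two cases.

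- If $c_L\ge\lambda$, take $y_k=\min(c_k,\lambda)$. With $j=\#\{k:c_k\ge\lambda\}\ge L$, we have $|c-y|=c_1+\dots+c_j-j\lambda\le a$.
- If $c_L<\lambda$, lower the first $L$ entries of $c$, keeping them at least $c_L$, until their sum is at most $L\lambda$. This removes $(c_1+\dots+c_L-L\lambda)^+\le a$.

Thus $\mu=L\lambda$. ∎

## 6. Proof of Theorem 3

Etkin and Ordentlich [10] used additive combinatorics to prove a loss at rational gains for the interference channel. Here the relays apply arbitrary functions, and conditioning on their messages makes the signal and the interference dependent. We therefore use an inequality for dependent variables: the entropy form [12, 13] of the Katz–Tao sum-difference inequality [11]. We include its proof.

**Lemma 6.** If $U,U'$ are random vectors in $\mathbb Z^n$ of finite entropy, then
$$H(U-U')+5H(U,U')\le4H(U)+4H(U')+3H(U+U').$$

*Proof.* Let $v=(x,y,y')$, where $(x,y)$ and $(x,y')$ both have the law of $(U,U')$, and $y,y'$ are independent given $x$. Then $H(v)=2H(U,U')-H(U)$. Put
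$$f_1(v)=(x+y,\,x+y'),\qquad f_2(v)=(y,y'),\qquad f_3(v)=(x+y,\,y').$$

Form a Markov chain $v_0,v_1,v_2,v_3$ with $v_0$ distributed as $v$, in which $v_i$ is a conditionally independent copy of $v_{i-1}$ given $f_i(v_{i-1})$. Then
$$H(v_0,\dots,v_3)=4H(v)-\sum_iH(f_i(v))\ge4H(v)-3H(U+U')-3H(U').$$

The identities $f_i(v_i)=f_i(v_{i-1})$ give $x_3-y_3'=x_2-y_3+y_0-y_0'$. They also show that $v_0$, $x_2$, $y_3$ and $(x_3,y_3')$ determine the whole chain. Therefore
$$H(v_0,\dots,v_3)\le H(v)+H(U)+H(U')+\big[H(U,U')-H(U-U')\big].$$
Comparing the two bounds proves the lemma. ∎

The next lemma passes to other rational slopes. Tao [14] studies the dependence of such bounds on the slope.

**Lemma 7.** Let $m_1,m_2,m_3$ be distinct integers. There is $\Gamma\ge1$ with the following property. For all random $A,B\in\mathbb Z^n$ of finite entropy and every random variable $W$, the vectors $F_k=B+m_kA$ satisfy
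$$H(F_3|W)+\frac{\Gamma-1}2H(A,B|W)\le\Gamma\max\{H(F_1|W),H(F_2|W),H(A|W)\}.$$
If $2m_3=m_1+m_2$, one can take $\Gamma=11$.

*Proof.* For a nonzero integer linear form $F$ in $(A,B)$, let $e(F)=H(F|W)-\frac12H(A,B|W)$. Proportional forms have the same value of $e$. For linearly independent forms $U,U'$, put
$$E(U,U')=\max\{e(U),e(U'),e(U+U')\}.$$
Such a pair determines $(A,B)$, so $E\ge0$. Lemma 6, applied conditionally on $W$, gives $e(U-U')\le11E(U,U')$.

Thus the move $(U,U')\to(U,-U')$ multiplies $E$ by at most 11. The moves to $(U',U)$ and to $(U+U',-U')$ leave $E$ unchanged. These three involutions generate $GL_2(\mathbb Z)$.

The form $F_3$ is proportional to a primitive integer combination of $F_1$ and $F_2$. So finitely many moves lead from $(F_1,-F_2)$ to a pair containing a multiple of $F_3$. Hence $e(F_3)\le\Gamma E(F_1,-F_2)$ with $\Gamma$ a power of 11. This is the claim, since $F_1-F_2$ is proportional to $A$. If $2m_3=m_1+m_2$, then $F_1+F_2=2F_3$, and one application of Lemma 6 suffices. ∎

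*Proof of Theorem 3.* Use the notation of Section 3, with $T=T_1$ and $J=J_1$. Write $a_k=a_1+\mu m_k$, with $\mu\ne0$ and distinct integers $m_k$ determined by the given rational number. Rounding coordinatewise, set
$$A=\lfloor\mu X\rfloor,\qquad B=\lfloor J+a_1X\rfloor,\qquad F_k=B+m_kA.$$
Then $Y_k-g_{k1}F_k-Z_k$ has bounded coordinates. A subscript $-k$ will denote the two relays other than $k$. We record four facts.

**(i)** $H(A|T)\lesssim b\ell$ and $H(F_k|T)\lesssim b\ell$. Each of these integer vectors can be estimated from $T$ with mean squared error $O(nP^b)$. Add a uniform vector on the unit cube and apply the Gaussian maximum-entropy bound.

**(ii)** $H(F_3|X,T)=H(B|X,T)\gtrsim b\ell$. Given $(X,T)$, the coordinates of $J$ are independent Gaussians of variance at least $P^b/2$. So each value of $B$ has conditional probability at most $(\pi P^b)^{-n/2}$.

**(iii)** $I(Y_k;X,T,Y_{-k}|F_k)\le h(Y_k-g_{k1}F_k)-h(Z_k)\lesssim0$.

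**(iv)** $I(X;V|A,T)\lesssim0$. Indeed, $X$ and $J$ are independent given $(A,T)$, so this quantity is at most $I(X;Y_1,Y_2,Y_3|A,J,T)$. The latter is $O(n)$, because $A$ determines each coordinate of $X$ up to a bounded error.

Put $r=I(X;V|T)$ and $w=H(V|X,T)$. Lemma 5 gives $H(V_k|T)\lesssim H(V_k|X,T)\le w$. In particular $I(X;V_k|T)\lesssim0$ for each $k$, and hence $I(X;V_{-k}|T)\lesssim w$. It follows that
$$I(X;V_k|V_{-k},T)\gtrsim r-w,\qquad I(X;V_1,V_2|T)\ge r-H(V_3|T)\gtrsim r-w. \tag{10}$$

Let $W=(T,V_1,V_2)$. By (iii) and (10),
$$I(F_k;V_k|T)\gtrsim I(X,V_{-k};V_k|T)\gtrsim r-w.$$
By (iv) and (10), $I(A;V_1,V_2|T)\gtrsim r-w$. Together with (i), these give
$$\max\{H(F_1|W),H(F_2|W),H(A|W)\}\lesssim b\ell-r+w. \tag{11}$$

By (iv), $H(A|T)\ge I(A;V|T)\gtrsim r$. Using (ii),
$$H(A,B|W)\ge H(A|T)+H(B|X,T)-H(V_1,V_2|T)\gtrsim b\ell+r-2w. \tag{12}$$

Also, $H(F_3|X,W)\ge H(F_3|X,T)-w\gtrsim b\ell-w$. By (iii) and (10), $I(X;F_3|W)\gtrsim I(X;V_3|W)\gtrsim r-w$. Adding these two bounds,
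$$H(F_3|W)\gtrsim b\ell+r-2w. \tag{13}$$

Lemma 7 and (11)–(13) yield
$$(\Gamma+1)(b\ell+r-2w)\lesssim2\Gamma(b\ell-r+w). \tag{14}$$

Write $I(X;V)=(1-\delta)\ell$. By (5), $r\gtrsim(b-\delta)\ell$. Since $c_1+c_2+c_3=1+b/2$, we also have
$$w\le H(V)-I(X;V)\le(b/2+\delta)\ell.$$
Substituting into (14) gives
$$(\Gamma+1)(b-3\delta)\le\Gamma(b+4\delta)+O(1/\log P).$$
Hence $\delta\ge b/(7\Gamma+3)-O(1/\log P)$ for every code, and Fano's inequality gives the theorem. For an arithmetic progression, relabel the relays so that $a_3$ is the middle term. ∎

## 7. Proof of Theorem 4

Rescale so that $P=1$, and order the relays so that $s_1\ge s_2$. We may assume $s_0>0$.

### Upper bound

The first four terms of $\overline C$ are cut-set bounds. For the fifth, let $T=\sqrt{s_2}\,X+Z'$, where $Z'$ is an independent standard Gaussian vector. For $k=1,2$,
$$I(X;V|T)\le I(X;Y_k|T)+H(V|T)-H(V_k|T).$$
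Add these two inequalities. Using $H(V|T)\le H(V_1|T)+H(V_2|T)$ and $I(X;V)=I(T;V)+I(X;V|T)$, we obtain
$$2I(X;V)\le H(V)+I(T;V)+I(X;Y_1|T)+I(X;Y_2|T).$$

Here $H(V)\le n(C_1+C_2)$ and $I(T;V)\le I(T;X)\le nI_2$. The estimate $\sqrt{s_2}\,T/(1+s_2)$ of $X$ has mean squared error at most $n/(1+s_2)$. So
$$I(X;Y_k|T)\le\frac n2\log\Big(1+\frac{s_k}{1+s_2}\Big).$$
The three mutual informations therefore sum to at most $nM$, which proves the bound.

### Lower bound

Put $\gamma=\frac12\log3$, $p=1/(1+s_1)$ and $p'=2/(2+s_2)$. Send $X=X_a+X_b+X_c$, a sum of independent layers with powers $1-p'$, $p'-p$ and $p$. The first two layers are Gaussian.

**Layers decoded at the relays.** Both relays decode $X_a$, and relay 1 then decodes $X_b$. For a Gaussian input, independent noise of a given power is worst when it is Gaussian. So these layers support the rates
$$\rho_a=\tfrac12\log\frac{1+s_2}{1+p's_2},\qquad \rho_b=\tfrac12\log\frac{1+p's_1}{1+ps_1}.$$
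Their sum is
$$\rho=\tfrac12\log\frac{(1+s_2)(2+2s_1+s_2)}{(2+3s_2)(1+ps_1)}\ge\tfrac12\log\frac{2+2s_1+s_2}6.$$
Let $I_c=\frac12\log(1+ps_0)$, so that $I_c\ge I_0-I_1$. Using $p's_2\le2$ and $s_2\le s_1$, we get
$$\rho_a\ge I_2-\gamma,\qquad \rho\ge I_1-\gamma,\qquad \rho+I_c\ge I_0-\gamma,\qquad \rho\ge M-2\gamma. \tag{15}$$

**The modulo layer.** We claim that, for $0\le m\le I_c$, the layer $X_c$ supports rate $(m-\gamma)^+$ using rate $m$ on each link. The case $m=0$ is trivial. Otherwise we use the modulo-lattice method of [15], as in [1], with nested quantizers as in [16].

By [17, Theorem 2], there are nested lattices $\Lambda\subset\Lambda'$ of dimension $N\to\infty$ such that:

- their second moments per dimension tend to $p$ and $p2^{-2m}$;
- $\frac1N\log|\Lambda'/\Lambda|\to m$;
- $\frac1N\log\operatorname{vol}(\Lambda)\to\frac12\log(2\pi ep)$.

We suppress the $o(1)$ terms, which are absorbed by an arbitrarily small reduction of powers and rates. Treat $N$ channel uses as one letter, and take $X_c$ uniform on the Voronoi cell of $\Lambda$.

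Let $\lambda=\Sigma^{-1}h/s_0$. Then $\lambda_1Y_1+\lambda_2Y_2=X+N_0$, where $N_0$ has variance $1/s_0$. Put $\alpha=ps_0/(1+ps_0)$.

Relay $k$ quantizes $\alpha\lambda_kY_k$ to $\Lambda'$ with an independent subtractive dither, and sends the coset modulo $\Lambda$. The quantization errors $D_1,D_2$ have mean zero and power $p2^{-2m}$. They are independent of each other and of the signals.

The destination adds the two reports and subtracts the dithers. It also subtracts $\alpha(X_a+X_b)$, which it knows from the forwarded messages. It obtains
$$Y'=(X_c+N')\bmod\Lambda,\qquad N'=(\alpha-1)X_c+\alpha N_0+D_1+D_2.$$
The power of $N'$ is $p(2^{-2I_c}+2\cdot2^{-2m})\le3p\,2^{-2m}$. Reduction to the Voronoi cell does not increase the norm, so
$$I(X_c;Y')\ge\log\operatorname{vol}(\Lambda)-h(N'\bmod\Lambda)\ge N(m-\gamma).$$
Random coding over these letters, with successive decoding, achieves the stated rates for all three layers. The dithers can then be fixed. This proves the claim.

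**Sharing the links.** The remaining link capacities are $C_1-m$ and $C_2-m$. The message of $X_b$ must use link 1, while that of $X_a$ can be split between the links. These two layers therefore deliver
$$\min\{C_1+C_2-2m,\ C_1-m+\rho_a,\ \rho\}.$$
Choose $m=\min\{C_1,\,C_2,\,I_c,\,\frac12(C_1+C_2-\rho)^+\}$. Then
$$\begin{aligned}
\mathsf C+\gamma&\ge\min\{C_1+C_2-m,\ C_1+\rho_a,\ m+\rho\}\\
&\ge\min\{I_c+\rho,\ C_1+C_2,\ C_1+\rho_a,\ C_2+\rho,\ \tfrac12(C_1+C_2+\rho)\}.
\end{aligned}$$
By (15), the last expression is at least $\overline C-\gamma$. Hence $\mathsf C\ge\overline C-\log3$. ∎

**Remark.** In Cases A and B of [1] we have $s_2=0$. Then $\rho_a=I_2=0$, $\rho\ge I_1-\frac12$, and the last term of the minimum is redundant. The gap becomes $\frac12\log6\approx1.29$. If also $C_1=\infty$, relay 1 need not quantize, and the gap is 1. So the constants of [1] for these two cases hold at all link capacities.

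## 8. What remains open

Theorem 3 does not determine the exact pre-log at rational gains. For $K\ge3$, the achievability proof loses $o(\log P)$ bits, and we do not claim a constant gap.
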